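\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Lap}{\mathcal L}
\newcommand{\pset}{\mathscr P}
\newcommand{\bpi}{\boldsymbol\Pi}
\newcommand{\bid}{\boldsymbol I}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\bJ}{\boldsymbol J}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Rem}{Remark}

\title{Manifold Estimation under Unknown Noise of Fixed Magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a smooth manifold from a sample corrupted by additive noise. Consistent estimators are available when the noise vanishes as the sample size $n$ grows, and when its distribution is known or has a special structure. We show that neither is needed. Let the noise be independent of the signal, centered, bounded by a sufficiently small constant, and otherwise arbitrary. Suppose that the $d$-dimensional $\mathcal C^2$-manifold satisfies an explicit condition at $d+3$ of its points, which is generic in ambient dimension at least $d(d+3)$. Then the law of one observation determines the manifold, the density on it, and the noise distribution. A minimum distance estimator has Hausdorff risk of order $(\log n)^{-2}$, and this rate is minimax optimal even if the noise distribution is disclosed to the statistician.
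\end{abstract}

\section{Introduction}

High-dimensional data often concentrate near a manifold of small dimension, and a basic statistical question is whether this manifold can be recovered. The standard formulation uses independent copies $Y_1,\dots,Y_n$ of a random vector
\begin{equation}\label{model}
Y=X+\eps\in\R^D,
\end{equation}
where $X$ lies on an unknown $d$-dimensional manifold $\M^*$ and $\eps$ is a noise. The error is measured by the Hausdorff distance $d_H$.

Most of the literature falls into two groups. In the first, the noise distribution is unknown but its magnitude $M$ tends to zero. Without noise, the minimax risk over $\mathcal C^2$-manifolds is of order $(\log n/n)^{2/d}$ \citep{gppvw12b,kz15}, and \citet{al18,al19} keep this rate for $M\lesssim(\log n/n)^{2/d}$. \citet{ps22} consider conditionally centered, nearly orthogonal noise as large as $n^{-2/(3d+8)}$. In the second group, the noise does not shrink but its distribution is given. It is uniform on normal fibers in \citet{gppvw12a} and Gaussian in \citet{gppvw12b} and \citet{filn23}, while \citet{as21} sample uniformly from a tube. Manifold fitting methods for Gaussian noise of small variance $\sigma^2$ reach the accuracy $O(\sigma^2)$, which does not improve with $n$ \citep{filn19,ly26}. The gap between the two groups is the motivation of \citet{ps22}. The work that comes closest to closing it is that of \citet{gll22} and \citet{cgl23}. There the noise is unknown and does not shrink, but its coordinates must split into two independent blocks.

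This paper asks whether a manifold can be recovered when the noise \emph{does not shrink and has no structure at all}. We assume only that $\eps$ is independent of $X$, centered, and bounded by $M\le M_0$, where $M_0$ depends on neither $n$ nor $D$. The noise may be asymmetric, discrete or singular, its coordinates may be arbitrarily dependent, and its characteristic function may have zeros. It may even be supported on a small manifold of its own. We have no sample of pure noise and no repeated measurements.

The answer is positive for generic manifolds in dimension $D\ge d(d+3)$. If $\mu$ and $\nu$ are the laws of $X$ and $\eps$, and $(\mu',\nu')$ is any other admissible pair, then
\begin{equation}\tag{Theorem \ref{th1}}
\mu*\nu=\mu'*\nu'\quad\Longrightarrow\quad\mu=\mu',\quad\nu=\nu'.
\end{equation}
A quantitative form of this statement yields an estimator with
\begin{equation}\tag{Theorem \ref{th2}}
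\E\, d_H(\widehat\M,\M^*)\lesssim\left(\frac{M\log(1/M)}{\log(n/D)}\right)^2,
\end{equation}
and we complement it with the lower bound
\begin{equation}\tag{Theorem \ref{th3}}
\sup_\nu\,\inf_{\widehat\M}\,\sup_{\M^*,\,\mu}\E\, d_H(\widehat\M,\M^*)\gtrsim\left(\frac{M}{\log n}\right)^2 .
\end{equation}
Thus, for fixed $M$ and $D$, the minimax risk is of order $(\log n)^{-2}$, whether or not the noise distribution is known.

The idea is as follows. If $\mu*\nu=\mu'*\nu'$, then the Laplace transforms satisfy $\Lap_{\mu'}/\Lap_\mu=\Lap_\nu/\Lap_{\nu'}$, and the obstacle to identification is that this ratio may have poles. Near a strict local maximum of a linear function on the manifold, an exponential tilt of size $\lambda$ isolates a small cap. Since the noise is bounded, the ratio can be computed from this cap alone, and so it has no poles in a certain region of $\Cx^D$. The regions produced by two caps together contain the boundary of an analytic disc centered at the origin, and the absence of poles spreads to the center. Hence $\mu'$ is obtained from $\mu$ by a holomorphic Fourier multiplier. It acts like a centered noise of size $1/\lambda$ and can move the manifold only by $O(\lambda^{-2})$. Finally, $\lambda$ may be taken as large as the inverse distance between the two manifolds, which forces this distance to vanish. With $n$ observations, the argument works up to $\lambda\asymp\log n$.

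Extension along analytic discs is the classical device behind Bochner's tube theorem \citep[Section 2.5]{h90}. The observation that zero sets in several complex variables can make blind deconvolution possible is due to \citet{lb87}. Their method relies on irreducibility of the transforms, which we do not assume.

Section \ref{sec_model} lists the assumptions and Section \ref{sec_est} defines the estimator. The main results are stated and discussed in Section \ref{sec_theory} and proved in Section \ref{sec_proofs}. The proofs of the lemmas are given in the appendices.

\section{Model Assumptions}\label{sec_model}

We write $\|\cdot\|$ for the Euclidean norm on $\R^D$ or $\Cx^D$ and for the spectral norm of a matrix. The product $\zeta^Tx$ is bilinear, and $\B(x,r)$ is a closed ball in $\R^D$. The tangent space of $\M$ at $x$ is $\T_x\M$, and $\bpi(x)$ is the projector onto it. The reach of $\M$ is the supremum of all $r$ such that every point within distance $r$ of $\M$ has a unique nearest point on $\M$.

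The first two assumptions are those of \citet{ps22}. The manifold satisfies
\begin{equation}\label{a1}\tag{A1}
\begin{gathered}
\M^*\subseteq\B(0,R)\text{ is a compact connected $d$-dimensional $\mathcal C^2$-submanifold}\\
\text{without boundary, and }\operatorname{reach}(\M^*)\ge\varkappa .
\end{gathered}
\end{equation}
The law $\mu$ of $X$ has a density $p$ with respect to the volume measure on $\M^*$, and
\begin{equation}\label{a2}\tag{A2}
0<p_0\le p(x)\le p_1,\qquad |p(x)-p(x')|\le L\|x-x'\|/\varkappa,\qquad x,x'\in\M^*.
\end{equation}
The only requirement on the noise, whose law is denoted by $\nu$, is
\begin{equation}\label{a3}\tag{A3}
\eps\text{ is independent of }X,\qquad\E\eps=0,\qquad\|\eps\|\le M\text{ almost surely}.
\end{equation}
Centering merely fixes a translation, which could not be identified otherwise.

The last assumption says that $\M^*$ bends in different directions at a few of its points. Put $\alpha=2^{-d}/(60d)$ and let $\rho\in(0,1]$. We assume that there are points $a_1,\dots,a_{d+3}\in\M^*$, called \emph{anchors}, with linearly independent tangent spaces:
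\begin{equation}\label{a41}\tag{A4.1}
\|t_1+\dots+t_{d+3}\|\ge\rho\max_j\|t_j\|\qquad\text{for all }t_j\in\T_{a_j}\M^*.
\end{equation}
Besides, for all $j\ne k$, some linear function has a round peak at $a_j$ and is nearly flat at $a_k$. That is, there is a vector $u_{jk}$ with $\|u_{jk}\|\le1/\rho$ such that
\begin{equation}\label{a42}\tag{A4.2}
\begin{aligned}
\big|u_{jk}^T(x-a_j)+\|x-a_j\|^2\big|&\le\alpha\|x-a_j\|^2,&&x\in\M^*\cap\B(a_j,\rho),\\
\big|u_{jk}^T(x-a_k)\big|&\le\alpha\|x-a_k\|^2,&&x\in\M^*\cap\B(a_k,\rho).
\end{aligned}
\end{equation}
We refer to \eqref{a41} and \eqref{a42} together as (A4). The anchors are unknown, the peaks are only local, and (A4) says nothing about the rest of the manifold.

Assumption (A4) follows from a rank condition. Call a $\mathcal C^2$-embedding $\Phi$ of a closed $d$-manifold into $\R^D$ \emph{nondegenerate} if there are $d+3$ points with two properties. First, the $d(d+3)$ first partial derivatives of $\Phi$ at these points are linearly independent. Second, for any two of the points, the $d(d+3)$ first and second partial derivatives at these two points are linearly independent. The latter is a two-point version of the notion of a free map, which goes back to \citet{n56}.

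\begin{Prop}\label{generic}
(a) If $D\ge d(d+3)$, then nondegenerate embeddings are open and dense in the space of $\mathcal C^2$-embeddings of any closed $d$-manifold into $\R^D$.

(b) Every nondegenerate embedding has a $\mathcal C^2$-neighborhood in which all images satisfy (A4) with the same $\rho>0$.

(c) An embedded closed $\mathcal C^4$-curve is nondegenerate if its first four derivatives are linearly independent at one point.
\end{Prop}

The proof is given in Appendix \ref{app_generic}. Let $\pset(M)$ be the set of triples $(\M,\mu,\nu)$ satisfying \eqref{a1}--\eqref{a3}, and let $\pset_\rho(M)$ consist of those that also satisfy (A4). The positive constants $c,C$, and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $d,\varkappa,R,p_0,p_1,L,\rho$. They never depend on $D$, $M$ or $n$.

\section{A Minimum Distance Manifold Estimator}\label{sec_est}

We fit the manifold, the density and the noise simultaneously. To avoid the curse of dimensionality, we compare distributions through three features at a time. Define
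\[
\Delta(Q,Q')=\sup\left|\int\varphi\big(\|y-a\|,\,u^Ty,\,v^Ty\big)\,(Q-Q')(dy)\right|,
\]
where the supremum is over $a\in\R^D$, $u,v\in\B(0,1)$, and $1$-Lipschitz functions $\varphi:\R^3\to\R$. This distance is translation invariant and is at most $\sqrt3$ times the Wasserstein distance $W_1$. The laws $\mu*\nu$ arising from $\pset(M)$ are supported in one ball, so they form a totally bounded set. Fix a finite family $\pset_n\subset\pset(M)$ whose laws form a $(1/n)$-net of this set with respect to $\Delta$. With $Q_n$ the empirical measure of $Y_1,\dots,Y_n$, put
\begin{equation}\label{est}
(\widehat\M,\widehat\mu,\widehat\nu)\in\operatorname*{argmin}_{(\M,\mu,\nu)\in\pset_n}\Delta(\mu*\nu,Q_n).
\end{equation}
The estimate $\widehat\M$ is itself a $\mathcal C^2$-manifold with reach at least $\varkappa$, and its definition does not involve the anchors. The family $\pset_n$ is very large, and we make no claim of computational efficiency.

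\section{Theoretical Properties of the Estimator}\label{sec_theory}

Our main result is a deterministic stability bound. Only one of the two manifolds in it has to satisfy (A4).

\begin{Th}\label{th1}
There are constants $M_0\in(0,1/4]$ and $b\ge4$, depending only on $d,\varkappa,R,p_0,p_1,L,\rho$, with the following property. Let $0<M\le M_0$, $(\M,\mu,\nu)\in\pset_\rho(M)$ and $(\M',\mu',\nu')\in\pset(M)$. If $\Delta(\mu*\nu,\mu'*\nu')\le\theta$ for some $0<\theta\le M^b$, then
\[
d_H(\M,\M')\lesssim\left(\frac{M\log(1/M)}{\log(1/\theta)}\right)^2 .
\]
If $\mu*\nu=\mu'*\nu'$, then $\M=\M'$, $\mu=\mu'$ and $\nu=\nu'$.
\end{Th}

Some restriction on the magnitude is unavoidable. If $\mu$ and $\mu'$ are centered laws on two different manifolds, each can serve as a noise for the other, and $\mu*\mu'=\mu'*\mu$. So identification fails for $M\ge R$. We have not tried to optimize $M_0$.

\begin{Th}\label{th2}
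Assume \eqref{a1}--\eqref{a3} and (A4), and let $(D/n)^{1/(20b)}\le M\le M_0$. Then the estimator \eqref{est} satisfies
\[
\E\, d_H(\widehat\M,\M^*)\lesssim\left(\frac{M\log(1/M)}{\log(n/D)}\right)^2,\qquad
\E\sup_{x\in\M^*}\|\widehat\bpi(x)-\bpi(x)\|\lesssim\frac{M\log(1/M)}{\log(n/D)},
\]
where $\widehat\bpi(x)$ is the projector onto the tangent space of $\widehat\M$ at a point nearest to $x$.
\end{Th}

Since $M$ is only an upper bound, one can always use $M=M_0$. This gives consistency as soon as $n/D\to\infty$, uniformly over all centered noise distributions on $\B(0,M_0)$. To our knowledge, no earlier estimator is consistent over such a class.

Let us compare Theorem \ref{th2} with the closest results. For noise that need not be nearly orthogonal, \citet{ps22} require $M\lesssim n^{-4/(3d+4)}$. We allow a constant $M$, at the price of (A4) and of independence between $X$ and $\eps$. In their model, where $\eps$ is only conditionally centered, a fixed magnitude is in general incompatible with uniqueness, since one distribution can have several principal curves \citep{ds96}. \citet{cgl23} estimate a compact support at the rate $1/\log n$, up to a power of $\log\log n$. Their supports need not be smooth and their noise need not be bounded, but their identification rests on the factorization of the noise into two blocks. Theorem \ref{th2} uses no factorization, and on smooth manifolds it squares the rate. \citet{filn23} handle Gaussian noise of any size when every point of the manifold is exposed by a ball. Their assumption is global, whereas (A4) involves $d+3$ small caps.

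The logarithmic rate is not an artifact of the method.

\begin{Th}\label{th3}
Let $\varkappa,p_0,\rho$ be sufficiently small and $R,p_1,L$ sufficiently large, depending on $d$. Let $D\ge d(d+3)$, $n\ge2$ and $1/n\le M\le1$. Then there is a noise distribution $\nu$ satisfying \eqref{a3} such that every estimator $\widehat\M$, which may depend on $\nu$, obeys
\[
\sup_{(\M^*,\mu):\ (\M^*,\mu,\nu)\in\pset_\rho(M)}\E\, d_H(\widehat\M,\M^*)\gtrsim\left(\frac{M}{\log n}\right)^2 .
\]
\end{Th}

Hence, for fixed $M\le M_0$ and $d(d+3)\le D\le\sqrt n$, the minimax risk over $\pset_\rho(M)$ is of order $(\log n)^{-2}$. The least favorable noise depends on $n$, and particular noise distributions may admit faster rates.

\begin{Rem}
Two questions remain open. Assumption (A4) excludes manifolds contained in an affine subspace of dimension less than $d(d+3)$, such as spheres, and we do not know whether Theorem \ref{th1} holds for them. Also, when $M\to0$, our upper and lower bounds differ by the factor $\log^2(1/M)$.
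\end{Rem}

\section{Proofs}\label{sec_proofs}

We use the geometric facts \eqref{g1}--\eqref{g4} and Lemmas \ref{pair} and \ref{division}, which are collected in Appendix \ref{app_aux}.

\subsection{Proof of Theorem \ref{th1}}

Write $Q=\mu*\nu$, $Q'=\mu'*\nu'$ and $\delta=d_H(\M,\M')$. The constant $b\ge d+3$ is taken large, and $M_0$ is then taken small. The constants $c,C$ in the lemmas below do not depend on $b$.

We begin with the crude bound $\delta\le4M$. If $x\in\M$ were at distance more than $4M$ from $\M'$, the function $(3M-\|y-x\|)_+$ would have integral zero under $Q'$, and at least $M\mu(\B(x,M))\gtrsim M^{d+1}$ under $Q$. This contradicts $\theta\le M^b$. The same applies with $\M$ and $\M'$ exchanged. Now put
\[
\Lambda=\frac{\log(1/\theta)}{bM\log(1/M)},\qquad\lambda=\Lambda\wedge\frac1\delta,\qquad N=M\lambda,
\]
with $\lambda=\Lambda$ if $\delta=0$. Then
\[
N\ge1/4,\qquad\lambda\ge1/(4M_0),\qquad\lambda\delta\le1,\qquad\theta\le M^{bN}.
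\]

Call a quantity \emph{negligible} if its modulus is at most $M^{(cb-C)N}$. A function is negligible on a set if this holds uniformly on the set. The number $\theta$ is negligible. So is $e^{-c\lambda}$, once $bM\log(1/M)\le1$. Each of the factors $C$, $\lambda^C$ and $e^{CN}$ is at most $M^{-C'N}$ for a constant $C'$. Hence negligibility is preserved under multiplication by these factors or by $M^{-CN}$, under fixed positive powers, and under sums. We perform a bounded number of such operations. Since $\lambda\le M^{-5N}$, we can choose $b$ so that all the negligible quantities that occur are at most $\lambda^{-d-2}$.

The hypothesis $\Delta(Q,Q')\le\theta$ enters as follows. Let $\|\zeta\|\lesssim\lambda$, and let $\chi(y)\in[0,1]$ be a $C$-Lipschitz function of $\|y-a\|$. Suppose that $\re\zeta^T(y-a)\le CN$ whenever $\chi(y)>0$ and $y$ lies in the support of $Q$ or $Q'$. Then
\begin{equation}\label{data}
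\int\chi(y)\,e^{\zeta^T(y-a)}\,(Q-Q')(dy)\quad\text{is negligible.}
\end{equation}
Indeed, we may truncate the real part of the exponent from above at $CN$. The real and imaginary parts of the integrand are then $O(\lambda e^{CN})$-Lipschitz functions of three features, as in the definition of $\Delta$.

Next, we choose two anchors. If $\delta>0$, take a point of one manifold at distance $\delta$ from the other, together with its projection. This gives $x_0\in\M$ and $x_0'\in\M'$ with $x_0'-x_0=\delta\mathbf n$ and $\|\mathbf n\|=1$. We have $\mathbf n\perp\T_{x_0}\M$. This is clear if $x_0$ is the projection of $x_0'$. Otherwise $x_0$ maximizes over $\M$ the distance to $\M'$, which is differentiable at $x_0$ with gradient $-\mathbf n$ because $0<\delta<\varkappa$. Move the origin to $x_0$, so that both manifolds lie in $\B(0,2R)$. By Lemma \ref{pair}, the anchors can be numbered so that the subspace $W=(\T_{a_1}\M+\T_{a_2}\M)^\perp$ and its projector $\bpi_W$ satisfy
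\begin{equation}\label{transv}
\|\bpi_Wz\|\gtrsim\|z\|\qquad\text{for all }z\in\T_0\M+\R\mathbf n.
\end{equation}
If $\delta=0$, keep the origin and use any numbering. Put $u_1=u_{12}$ and $u_2=u_{21}$. By \eqref{a42}, both vectors lie in $W$.

We equip $\Cx^D$ with an anisotropic norm and denote its balls by $\U(r)$:
\[
|\zeta|_\lambda=\frac{\|\bpi_W\zeta\|}{\lambda}+\frac{\|(\bid-\bpi_W)\zeta\|}{\sqrt\lambda},\qquad\U(r)=\{\zeta\in\Cx^D:|\zeta|_\lambda<r\}.
\]
For $j=1,2$, define
\begin{align*}
S_j&=\{s\in\Cx^2:\ 1/2\le\re s_j\le18,\ \ |s_1|\vee|s_2|\le3\re s_j\},\\
\Gamma_j&=\{\lambda(s_1u_1+s_2u_2):s\in S_j\}+\U(r).
\end{align*}
Let $\Lap_\mu(\zeta)=\int e^{\zeta^Tx}\mu(dx)$, and abbreviate $A=\Lap_\nu$, $A'=\Lap_{\nu'}$. These two entire functions are bounded by $e^{CN}$ for $\|\zeta\|\lesssim\lambda$. By centering, their gradients vanish at zero, and they are at least $1$ on $\R^D$.

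The first lemma says that the cap around $a_j$ computes the ratio $A/A'$ on $\Gamma_j$.

\begin{Lem}\label{caps}
There is a constant $r\in(0,1]$ such that, for $j=1,2$, there is a holomorphic function $m_j$ on $\Gamma_j$ with $|m_j|\lesssim1$ for which $A-m_jA'$ is negligible on $\Gamma_j$.
\end{Lem}

The main step carries this property from the two regions to the origin.

\begin{Lem}\label{extension}
There is a holomorphic function $P$ on $\U(r)$ with $|P|\lesssim1$ for which $A-PA'$ is negligible on $\U(r/4)$.
\end{Lem}

We can now cancel the noise, although $A'$ may have zeros.

\begin{Lem}\label{cancel}
The function $\Lap_{\mu'}-P\Lap_\mu$ is negligible on $\{\zeta\in\U(r/16):\|\re\zeta\|\le1\}$.
\end{Lem}

The last lemma turns this relation between the two signals into a geometric bound.

\begin{Lem}\label{geometry}
It holds that $\delta\lesssim\lambda^{-2}$.
\end{Lem}

These lemmas are proved in Appendices \ref{app_caps}--\ref{app_geometry}. If $\lambda=1/\delta$, then Lemma \ref{geometry} gives $1\lesssim\delta\le4M_0$, which is false for small $M_0$. Thus $\lambda=\Lambda$ and $\delta\lesssim\Lambda^{-2}$, which is the first claim.

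If $Q=Q'$, let $\theta\to0$. We get $\delta=0$, and then $\lambda\to\infty$. Fix $\zeta\in\Cx^D$. Since $|\zeta|_\lambda\to0$ and $|P|\lesssim1$, the Schwarz lemma gives $P(\zeta)-P(0)\to0$. Lemma \ref{extension} gives $P(0)\to1$ and $A(\zeta)-P(\zeta)A'(\zeta)\to0$. Therefore $A=A'$, that is, $\nu=\nu'$. Then $\Lap_\mu=\Lap_{\mu'}$ near the origin, hence everywhere, and $\mu=\mu'$. \qed

\subsection{Proof of Theorem \ref{th2}}

Let $Q=\mu*\nu$. A map $y\mapsto(\|y-a\|,u^Ty,v^Ty)$ sends the support of $Q$ into a cube of side $2(R+1)$. Split this cube into $k^3$ equal boxes, subtract from $\varphi$ its value at the center of the cube, and replace $\varphi$ by a constant on each box. This gives
\[
\Delta(Q_n,Q)\lesssim k^{-1}+k^3\sup_S|Q_n(S)-Q(S)|,
\]
where $S$ runs over preimages of boxes under all such maps. Each $S$ is a Boolean combination of two balls and four half-spaces, so these sets form a class of VC dimension $V\lesssim D$. For such a class, the expected supremum is $O(\sqrt{V/n})$ \citep[Chapters 3 and 4]{dl01}. Taking $k=\lceil(n/D)^{1/8}\rceil$ and using \eqref{est}, we obtain
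\[
\E\,\Delta(\widehat\mu*\widehat\nu,Q)\le2\,\E\,\Delta(Q_n,Q)+1/n\lesssim(D/n)^{1/8}.
\]
Put $\theta=(D/n)^{1/20}\le M^b$. By Markov's inequality, $\Delta(\widehat\mu*\widehat\nu,Q)\le\theta$ outside an event of probability $O(\theta)$, and there Theorem \ref{th1} applies. The loss never exceeds $2R$, so the exceptional event contributes $O(\theta)$ to the risk. Since $\theta\le M^2\sqrt\theta\lesssim M^2/\log^2(1/\theta)$, the first bound follows. The second one follows from \eqref{g4} and Jensen's inequality. \qed

\subsection{Proof of Theorem \ref{th3}}

As in \citet{gppvw12b}, we compare two manifolds that oscillate in opposite phases. Here a rotational symmetry makes their moments agree exactly.

We first construct a symmetric nondegenerate torus. Let $q=d(d+3)/2$ and identify $\Cx^q$ with $\R^{2q}\subseteq\R^D$. Put $\bJ=\operatorname{diag}(i,2i,\dots,qi)$ and $\mathbf 1=(1,\dots,1)$. A nonzero real polynomial of degree less than $2q$ cannot vanish at all of $\pm i,\dots,\pm qi$. Hence $\mathbf 1,\bJ\mathbf 1,\dots,\bJ^{2q-1}\mathbf 1$ is a real basis. Consider
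\[
\Phi(t,y)=e^{t\bJ}\Psi(y),\qquad(t,y)\in(\R/2\pi\mathbb Z)\times(\R/2\pi\mathbb Z)^{d-1}.
\]
For $d=1$, take $\Psi=\mathbf 1$. Then $\Phi$ is nondegenerate by Proposition \ref{generic}(c).

For $d\ge2$, start from $\Psi(y)=(1,e^{iy_1},\dots,e^{iy_{d-1}},0,\dots,0)$, for which $\Phi$ is an embedding. The derivatives of $\Phi$ of orders one and two at $(0,y)$ are
\[
\bJ\Psi,\quad\partial_j\Psi\qquad\text{and}\qquad\bJ^2\Psi,\quad\bJ\partial_j\Psi,\quad\partial_j\partial_l\Psi .
\]
Fix $d+3$ distinct values of $y$, and regard the values of $\bJ\Psi$, $\partial_j\Psi$, $\partial_j\partial_l\Psi$ at them as free variables. The first derivatives can clearly be made independent. The derivatives of orders one and two at two points consist of $2d$ pairs $(z,\bJ z)$ and of free vectors, so they can be made equal to the basis above. Each rank condition therefore fails only on a proper algebraic set. A small smooth perturbation of $\Psi$ makes $\Phi$ a nondegenerate embedding.

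For an integer $K\ge1$ and a small constant $c_1$, put $h=c_1K^{-2}$ and $\Phi_\pm=(1\pm h\cos Kt)\Phi$. Let $\M_\pm$ be the images of these maps, and $\mu_\pm$ the images of the uniform law on the torus. We have $\|\Phi_\pm-\Phi\|_{\mathcal C^2}\lesssim c_1$. So the maps $\Phi_\pm$ are uniformly bi-Lipschitz and have bounded second derivatives. This gives \eqref{a2}, and also \eqref{a1} by the criterion \eqref{g1}. Proposition \ref{generic}(b) gives (A4). All the parameters depend only on $d$.

Let $y_*$ maximize $\|\Psi\|$, with maximum $r_*$. The point $\Phi_+(0,y_*)$ has norm $(1+h)r_*$. If $\Phi_-(t,y)$, $|t|\le\pi$, is within $hr_*$ of it, then $|t|\le Ch\le\pi/(2K)$, and so $\|\Phi_-(t,y)\|\le r_*$. Consequently,
\begin{equation}\label{sep}
d_H(\M_+,\M_-)\ge hr_*\gtrsim K^{-2}.
\end{equation}
For a monomial $f$ of degree $j$,
\[
f(\Phi_+)-f(\Phi_-)=\big[(1+h\cos Kt)^j-(1-h\cos Kt)^j\big]f(\Phi).
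\]
The frequencies in the bracket are odd multiples of $K$, while $f(\Phi)$ is a trigonometric polynomial in $t$ of degree at most $qj$. Thus $\mu_+$ and $\mu_-$ have the same moments of degree less than $K/q$.

Let $k=\lceil C_1\log n\rceil>2q$. Let $\nu$ be the law of $(M/k)(\xi_1+\dots+\xi_k)$, where the $\xi_j$ are independent and have a fixed smooth symmetric density supported in the unit ball of $\R^{2q}$. We have $|\E e^{i\omega^T\xi_1}|\le C_2/\|\omega\|$. With $\omega_0=eC_2k/M$, this gives $|\Lap_\nu(i\omega)|\le e^{-k}(\omega_0/\|\omega\|)^k$. Choose $\ell=k+\lceil e^2R\omega_0\rceil$ and $K=q\ell$. For $\|\omega\|\le\omega_0$, Taylor's formula gives
\[
|\Lap_{\mu_+}(i\omega)-\Lap_{\mu_-}(i\omega)|\le2(R\omega_0)^\ell/\ell!\le2e^{-k}.
\]
By Fourier inversion in $\R^{2q}$, the densities of $\mu_\pm*\nu$ differ by $O(\omega_0^{2q}e^{-k})$. They are supported in $\B(0,R+1)$, and $\omega_0\lesssim kn$. So their total variation distance is at most $1/(2n)$ if $C_1$ is large. The laws of the two samples are then within $1/2$ in total variation. Le Cam's two-point bound \citep[Chapter 2]{t09}, together with \eqref{sep} and $K\lesssim M^{-1}\log n$, completes the proof. \qed

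\appendix

\section{Proof of Lemma \ref{caps}}\label{app_caps}

By symmetry, take $j=1$ and write $a=a_1$. Let $\zeta=\lambda(s_1u_1+s_2u_2)+\zeta'$ with $s\in S_1$ and $\zeta'\in\U(r)$. Put $\sigma=\re s_1$, and note that $\|\zeta\|\lesssim\lambda$. Since $W\perp\T_a\M$, inequality \eqref{g1} gives
\[
|\zeta'^T(x-a)|\le r\Big(\frac{\lambda\|x-a\|^2}{2\varkappa}+\sqrt\lambda\,\|x-a\|\Big),\qquad x\in\M.
\]
Combine this with \eqref{a42} and $|s_1|+|s_2|\le6\sigma$. For a small constant $r$, we get
\begin{equation}\label{phase}
\big|\zeta^T(x-a)+\lambda s_1\|x-a\|^2\big|\le7\alpha\big(1+\sigma\lambda\|x-a\|^2\big),\qquad x\in\M\cap\B(a,\rho).
\end{equation}
In particular, $\re\zeta^T(x-a)\le1-\lambda\|x-a\|^2/4$ on this set. Every point of $\M'$ is within $\delta\le1/\lambda$ of $\M$. Therefore
\begin{equation}\label{peak}
\re\zeta^T(x-a)\le C-\lambda\|x-a\|^2/8,\qquad x\in(\M\cup\M')\cap\B(a,7\rho/8).
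\end{equation}

Let $\chi(y)$ equal $1$ for $\|y-a\|\le\rho/2$, equal $0$ for $\|y-a\|\ge3\rho/4$, and be linear in $\|y-a\|$ in between. Define the entire function
\[
I_\mu(\zeta)=\int\chi(x)\,e^{\zeta^T(x-a)}\mu(dx),
\]
and define $I_{\mu'}$, $I_Q$, $I_{Q'}$ in the same way. Since $X$ and $\eps$ are independent,
\[
I_Q(\zeta)-I_\mu(\zeta)A(\zeta)=\E\Big[\big(\chi(X+\eps)-\chi(X)\big)e^{\zeta^T(X+\eps-a)}\Big].
\]
The integrand vanishes unless $\rho/4\le\|X-a\|\le7\rho/8$. By \eqref{peak}, it is then at most $e^{CN-c\lambda}$ in modulus. So $I_Q-I_\mu A$ is negligible, and the same holds for $I_{Q'}-I_{\mu'}A'$. By \eqref{peak} and \eqref{data}, $I_Q-I_{Q'}$ is negligible too. Hence
\[
I_\mu A-I_{\mu'}A'\quad\text{is negligible on }\Gamma_1 .
\]
From \eqref{peak} and \eqref{g3} we have $|I_{\mu'}|\lesssim\lambda^{-d/2}$. It remains to prove that $|I_\mu|\gtrsim\lambda^{-d/2}$ on $\Gamma_1$, for then $m_1=I_{\mu'}/I_\mu$ has the required properties.

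Let $Z(z)=\int\chi(x)e^{-\lambda z\|x-a\|^2}\mu(dx)$. In the chart \eqref{g2} at $a$, we have $\|x-a\|^2=\|t\|^2+O(\|t\|^4)$, and $\mu$ has density $p(a)+O(\|t\|)$. Therefore, uniformly over $\re z\ge1/4$ and $|z|\le54$,
\[
Z(z)=p(a)\Big(\frac{\pi}{\lambda z}\Big)^{d/2}+O(\lambda^{-(d+1)/2}).
\]
Inequality \eqref{phase} gives $|I_\mu(\zeta)-Z(s_1)|\le e^{7\alpha}Z((1-7\alpha)\sigma)-Z(\sigma)$. As $|s_1|\le3\sigma$, it follows that
\[
|I_\mu(\zeta)|\ge p(a)\Big(\frac{\pi}{\lambda\sigma}\Big)^{d/2}\Big[3^{-d/2}-\big(e^{7\alpha}(1-7\alpha)^{-d/2}-1\big)\Big]-C\lambda^{-(d+1)/2}.
\]
By the choice of $\alpha$,
\[
e^{7\alpha}(1-7\alpha)^{-d/2}-1\le e^{14\alpha d}-1\le28\alpha d\le3^{-d/2}/2 .
\]
Since $\lambda\ge1/(4M_0)$ is large, we conclude that $|I_\mu|\gtrsim\lambda^{-d/2}$. \qed

\section{Proof of Lemma \ref{extension}}

Put $v=\lambda(u_1+u_2)$ and consider the analytic disc
\[
\gamma(\tau)=\lambda\Big[\Big(\tau-\frac{\tau^2}2\Big)u_1+\Big(-\tau-\frac{\tau^2}2\Big)u_2\Big],\qquad|\tau|\le1 .
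\]
Both coefficients have modulus at most $3/2$. For $\tau=e^{it}$ with $\cos t\ge0$, the first one has real part $1/2+\cos t-\cos^2t\ge1/2$. For $\cos t\le0$, the second one has real part at least $1/2$. Introduce the open set
\[
\Omega=\{hv:0\le h\le12\}+\U(r).
\]
Since $h+3/2\le3(h+1/2)$, for every $\zeta\in\Omega$ the point $\zeta+\gamma(e^{it})$ lies in $\Gamma_1$ if $\cos t\ge0$, and in $\Gamma_2$ if $\cos t\le0$. Hence
\[
P(\zeta)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}m_1\big(\zeta+\gamma(e^{it})\big)\,dt+\frac1{2\pi}\int_{\pi/2}^{3\pi/2}m_2\big(\zeta+\gamma(e^{it})\big)\,dt
\]
is holomorphic on $\Omega$, and $|P|\lesssim1$. The function $G=A-PA'$ satisfies $|G|\le e^{CN}$ on $\Omega$.

We first show that $G$ is negligible at the far end of $\Omega$. The bidisc $\{|s_1-12|\le6,\ |s_2-12|\le6\}$ is contained in $S_1\cap S_2$. So, for $\zeta\in\U(r/4)$ and $|\tau|\le1$, the disc
\[
z\mapsto12v+4z\big(\gamma(\tau)+\zeta\big),\qquad|z|\le1,
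\]
lies in $\Gamma_1\cap\Gamma_2$. On this disc, $(m_1-m_2)A'$ is negligible by Lemma \ref{caps}, and $|A'|\le e^{CN}$. At its center, $A'(12v)\ge1$. Lemma \ref{division} with $t=1/4$ shows that $m_1-m_2$ is negligible at $12v+\zeta+\gamma(\tau)$. We may thus replace $m_2$ by $m_1$ in the definition of $P(12v+\zeta)$, with a negligible error. The function $\tau\mapsto m_1(12v+\zeta+\gamma(\tau))$ is holomorphic on the closed unit disc, and $\gamma(0)=0$. By the mean value property, $P-m_1$ is negligible on $12v+\U(r/4)$. By Lemma \ref{caps}, so is $G$.

Now we move back to the origin. Hadamard's three circles theorem, applied on complex lines through $hv$, gives
\[
\sup_{hv+\U(r/2)}|G|\le\Big(e^{CN}\sup_{hv+\U(r/4)}|G|\Big)^{1/2},\qquad0\le h\le12 .
\]
Since $|v|_\lambda\le2/\rho$, the set $hv+\U(r/2)$ contains $h'v+\U(r/4)$ whenever $|h-h'|\le r\rho/8$. After $\lceil96/(r\rho)\rceil$ steps, we find that $G$ is negligible on $\U(r/4)$. \qed

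\section{Proof of Lemma \ref{cancel}}

Let $F=\Lap_{\mu'}-P\Lap_\mu$. Then
\[
A'F=(\Lap_{Q'}-\Lap_Q)+\Lap_\mu\,(A-PA').
\]
Fix $\zeta\in\U(r/16)$ with $\|\re\zeta\|\le1$. The disc $z\mapsto4z\zeta$, $|z|\le1$, lies in $\U(r/4)$. On the circle $|z-1/4|=M$ we have $\|\re(4z\zeta)\|\le1+4M\|\zeta\|\lesssim N$. At these points, $|\Lap_\mu|\le e^{CN}$, and $\Lap_{Q'}-\Lap_Q$ is negligible by \eqref{data} with $\chi\equiv1$ and $a=0$. By Lemma \ref{extension}, $A'F$ is negligible on the circle. Also $A'(0)=1$, and $|A'|\le e^{CN}$ on the whole disc. Lemma \ref{division} with $t=M$ bounds $|F(\zeta)|$ by $M^{-CN}$ times a negligible quantity. \qed

\section{Proof of Lemma \ref{geometry}}\label{app_geometry}

Assume $\delta>0$, and recall that $x_0=0$ and $x_0'=\delta\mathbf n$. We construct a function $f$ that measures the height above $\T_0\M$ at scale $1/\lambda$, and bound $\int f\,d\mu'$ from both sides.

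\subsection{The test function}

By \eqref{transv}, every linear functional on $\T_0\M+\R\mathbf n$ is represented by a vector of $W$ of comparable norm. So there are $w\in W$ and a $d\times D$ matrix $\bH$ with rows in $W$ such that $\|w\|+\|\bH\|\lesssim1$ and
\[
w\perp\T_0\M,\qquad w^T\mathbf n=1,\qquad\bH\mathbf n=0,\qquad\bH:\T_0\M\to\R^d\text{ is an isometry}.
\]
By \eqref{g1}, for a small constant $r_1$ we have $\|x\|\le2\|\bH x\|$ on $\M\cap\B(0,2r_1)$. Since $\lambda\delta\le1$, it follows that
\begin{equation}\label{proper}
1+\lambda\|x\|\lesssim1+\lambda\|\bH x\|,\qquad x\in(\M\cup\M')\cap\B(0,r_1).
\end{equation}

Let $\{z_k\}\subset\M\setminus\B(0,r_1/2)$ be an $(r_1/8)$-net of this set. By \eqref{g3}, it can be chosen with $O(1)$ points. Let $\psi_0:\R\to[0,1]$ be smooth, equal to $1$ on $[-r_1/8,r_1/8]$, and equal to $0$ outside $[-r_1/5,r_1/5]$. Put $\psi(x)=\prod_k\psi_0(z_k^Tx/\|z_k\|)$. Then $\psi=1$ on $\B(0,r_1/8)$. Every $x\in\M\cup\M'$ with $\|x\|\ge r_1$ is within $r_1/4$ of some $z_k$, so $\psi=0$ in a neighborhood of such $x$. Fourier inversion in each factor gives a complex measure $\varpi$ on $\R^D$ with
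\begin{equation}\label{moments}
\psi(x)=\int e^{i\eta^Tx}\varpi(d\eta),\qquad\int(1+\|\eta\|)^{2d+4}\,|\varpi|(d\eta)\lesssim1 .
\end{equation}

Let $\phi(s)=\int e^{i\omega^Ts}\widetilde\phi(\omega)\,d\omega$ be a nonnegative function on $\R^d$ with $\phi(0)=1$. Here $\widetilde\phi$ is smooth and is supported in a ball of constant radius on which $\|\bH^T\omega\|\le r/100$. For instance, $\widetilde\phi$ can be the convolution of a small even bump with itself. Define
\[
f(x)=(w^Tx)\,\phi(\lambda\bH x)\,\psi(x).
\]

\subsection{A lower bound}

For $x\in\M'$, we have $w^Tx=\delta+w^T(x-x_0')$. By \eqref{g1} and \eqref{g4},
\[
w^Tx\ge\delta-C\sqrt\delta\,\|x-x_0'\|-C\|x-x_0'\|^2\ge\delta/2-C\|x-x_0'\|^2 .
\]
Since $\bH x_0'=0$, the weight $\phi(\lambda\bH x)\psi(x)$ is at least $1/2$ on $\B(x_0',c/\lambda)$. By \eqref{proper}, it is $O((1+\lambda\|x-x_0'\|)^{-d-3})$ on $\M'$. Using \eqref{g3}, we obtain
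\begin{equation}\label{lower}
\int f\,d\mu'\ge c\,\delta\lambda^{-d}-C\lambda^{-d-2}.
\end{equation}

\subsection{An upper bound}

Let $\partial_w$ denote the derivative in the direction $w$. Then
\[
\int f\,d\mu'=\iint\partial_w\Lap_{\mu'}(i\lambda\bH^T\omega+i\eta)\,\widetilde\phi(\omega)\,d\omega\,\varpi(d\eta).
\]
Put $\eta_0=r\sqrt\lambda/100$. By \eqref{moments}, the region $\|\eta\|>\eta_0$ contributes $O(\lambda^{-d-2})$. In the remaining region, $|i\lambda\bH^T\omega+i\eta|_\lambda\le3r/100$. By Lemma \ref{cancel} and Cauchy's estimate, we may replace $\partial_w\Lap_{\mu'}$ there by $\partial_w(P\Lap_\mu)$, with a negligible error.

Put $G_0=P$ and $G_1=\lambda\partial_wP$. Since $|w|_\lambda\lesssim1/\lambda$, both functions are $O(1)$ on $\U(r/2)$. Because both noises are centered,
\begin{equation}\label{center}
G_1(0)=-\lambda\,\partial_w(A-PA')(0)\quad\text{is negligible.}
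\end{equation}
For $j=0,1$, define
\[
k_j(s,\eta)=\int G_j(i\lambda\bH^T\omega+i\eta)\,e^{i\omega^Ts}\,\widetilde\phi(\omega)\,d\omega,\qquad
K_j(x)=\int_{\|\eta\|\le\eta_0}k_j(\lambda\bH x,\eta)\,e^{i\eta^Tx}\,\varpi(d\eta).
\]
We have shown that
\begin{equation}\label{repr}
\int f\,d\mu'=\int\Big[(w^Tx)K_0(x)+\lambda^{-1}K_1(x)\Big]\mu(dx)+O(\lambda^{-d-2}).
\end{equation}
The rows of $\bH$ lie in $W$. So, by Cauchy's estimates, the $\omega$-derivatives of $G_j(i\lambda\bH^T\omega+i\eta)$ of each fixed order are $O(1)$. Integration by parts gives
\begin{equation}\label{decay}
|k_j(s,\eta)|+\|\nabla_sk_j(s,\eta)\|\lesssim(1+\|s\|)^{-d-3},\qquad\|\eta\|\le\eta_0 .
\end{equation}

We claim that, uniformly over $x\in\M$,
\begin{equation}\label{local}
K_j(x)=k_j(\lambda\bH x,0)\,\mathbf 1(\|x\|\le r_1/9)+O(\lambda^{-d-2}).
\end{equation}
For $r_1/9<\|x\|<r_1$, this follows from \eqref{proper} and \eqref{decay}. Fix any other $x\in\M$. The function $\eta\mapsto k_j(\lambda\bH x,\eta)$ is holomorphic and $O(1)$ on the complex ball $\|\eta\|<10\eta_0$. Let $T(\eta)$ be its Taylor polynomial of degree $2d+3$ at zero. Cauchy's estimates along complex lines give
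\[
\big|k_j(\lambda\bH x,\eta)\mathbf 1(\|\eta\|\le\eta_0)-T(\eta)\big|\lesssim(\|\eta\|/\eta_0)^{2d+4},\qquad\eta\in\R^D .
\]
By \eqref{moments}, $K_j(x)=(T(-i\nabla)\psi)(x)+O(\lambda^{-d-2})$. The function $\psi$ is constant near $x$, so $(T(-i\nabla)\psi)(x)=T(0)\psi(x)$. This proves \eqref{local}.

On $\M$ we have $|w^Tx|\lesssim\|x\|^2$ by \eqref{g1}. By \eqref{proper}, \eqref{decay}, \eqref{local} and \eqref{g3}, the term with $K_0$ in \eqref{repr} is $O(\lambda^{-d-2})$.

For the term with $K_1$, use the chart \eqref{g2} at the origin, and identify $\T_0\M$ with $\R^d$ by means of $\bH$. Then $\bH x=t+O(\|t\|^2)$, and $\mu$ has density $p(0)+O(\|t\|)$. If $r_1$ is small, \eqref{decay} and \eqref{local} give
\[
\left|\int K_1\,d\mu-p(0)\int_{\R^d}k_1(\lambda t,0)\,dt\right|\lesssim\int_{\R^d}\frac{\|t\|+\lambda\|t\|^2}{(1+\lambda\|t\|)^{d+3}}\,dt+\lambda^{-d-2}\lesssim\lambda^{-d-1}.
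\]
The integral $\int k_1(\lambda t,0)\,dt=(2\pi/\lambda)^d\,\widetilde\phi(0)\,G_1(0)$ is negligible by \eqref{center}. So \eqref{repr} yields $\int f\,d\mu'\lesssim\lambda^{-d-2}$. Comparing with \eqref{lower}, we get $\delta\lesssim\lambda^{-2}$. \qed

\section{Proof of Proposition \ref{generic}}\label{app_generic}

(a) Linear independence is an open condition. To prove density, fix any $d+3$ distinct points. Adding quadratic polynomials multiplied by bump functions, we can perturb the first and second derivatives at these points freely. For $D\ge d(d+3)$, each of the finitely many rank conditions fails only on a proper algebraic set of values of these derivatives.

(b) Let $\Phi_0$ be nondegenerate and let $\Phi$ be $\mathcal C^2$-close to it. Take the images under $\Phi$ of the same $d+3$ points as anchors. Then \eqref{a41} holds uniformly in $\Phi$. For $j\ne k$, independence allows us to solve the linear system
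\begin{align*}
u^T\partial_l\Phi&=0,&u^T\partial_l\partial_m\Phi&=-2\,\partial_l\Phi^T\partial_m\Phi&&\text{at the $j$-th point},\\
u^T\partial_l\Phi&=0,&u^T\partial_l\partial_m\Phi&=0&&\text{at the $k$-th point},
\end{align*}
with $\|u\|$ bounded uniformly in $\Phi$. In a chart centered at either point, the expression under the modulus in \eqref{a42} vanishes at the center together with its first and second derivatives. On a small ball, its Hessian is controlled by the radius of the ball, the oscillation of the second derivatives of $\Phi_0$, and $\|\Phi-\Phi_0\|_{\mathcal C^2}$. All three can be made arbitrarily small. Since the maps $\Phi$ are uniformly bi-Lipschitz, Taylor's formula gives \eqref{a42} with a common $\rho$.

(c) Take four nodes near the given point, either distinct or forming two double nodes. As the nodes approach the point, the divided differences of $\Phi'$ of orders $0,\dots,3$ converge to $\Phi',\Phi'',\Phi'''/2,\Phi''''/6$. So they are linearly independent for close nodes. Distinct nodes give the first rank condition, and double nodes give the second. \qed

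\section{Auxiliary Results}\label{app_aux}

A closed submanifold $\M$ has reach at least $\varkappa$ if and only if
\begin{equation}\label{g1}\tag{G1}
\|(\bid-\bpi(x))(y-x)\|\le\frac{\|y-x\|^2}{2\varkappa},\qquad x,y\in\M
\end{equation}
\citep[Theorem 4.18]{f59}. Put $r_0=\varkappa/9$. For every $x\in\M$ there is a map $g:\T_x\M\cap\B(0,r_0)\to(\T_x\M)^\perp$ such that
\begin{equation}\label{g2}\tag{G2}
\M\cap\B(x,r_0)\subseteq\{x+t+g(t)\}\subseteq\M,\qquad\|g(t)\|\lesssim\|t\|^2,\qquad\|\nabla g(t)\|\lesssim\|t\|
\end{equation}
\citep[Lemma A.2]{filn19}. Under \eqref{a2}, the density of $\mu$ in this chart is therefore $p(x)+O(\|t\|)$, and it is bounded above and below. In particular,
\begin{equation}\label{g3}\tag{G3}
\mu(\B(x,s))\gtrsim s^d\ \text{ for }x\in\M,\ s\le r_0,\qquad\mu(\B(y,s))\lesssim s^d\ \text{ for all }y\in\R^D,\ s>0 .
\end{equation}

Let $\M$ and $\M'$ satisfy \eqref{a1} with $d_H(\M,\M')\le\delta$, and let $x\in\M$, $x'\in\M'$ satisfy $\|x-x'\|\le\delta$. Then the tangent projectors obey
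\begin{equation}\label{g4}\tag{G4}
\|\bpi(x)-\bpi'(x')\|\lesssim\sqrt\delta .
\end{equation}
To see this, assume without loss of generality that $0<\sqrt\delta\le r_0$, and take a unit vector $z\in\T_{x'}\M'$. By \eqref{g2}, $\M'$ contains a point $x+\sqrt\delta\,z+O(\delta)$, and hence so does $\M$. Then \eqref{g1} gives $\|(\bid-\bpi(x))z\|\lesssim\sqrt\delta$. This proves \eqref{g4}, because the two tangent spaces have equal dimension.

\begin{Lem}\label{pair}
Assume \eqref{a41} and write $T_j=\T_{a_j}\M$. For every subspace $E$ of dimension $d+1$ there are $j\ne k$ such that $\operatorname{dist}(z,T_j+T_k)\gtrsim\|z\|$ for all $z\in E$.
\end{Lem}

\begin{proof}
The $d+3$ spaces $T_j$ are independent, so $E\cap T_j=\{0\}$ for some $j$. Suppose that $E\cap(T_j+T_k)$ contains a nonzero vector for every $k\ne j$. The $T_k$-component of this vector is nonzero. So these $d+2$ vectors are independent, which contradicts $\dim E=d+1$. Thus the quantity
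\[
\max_{j\ne k}\ \min_{z\in E,\,\|z\|=1}\operatorname{dist}(z,T_j+T_k)
\]
is positive. All the subspaces involved can be placed isometrically in $\R^{d(d+3)+d+1}$. There the configurations satisfying \eqref{a41} form a compact set, on which this quantity is continuous. Its minimum depends only on $d$ and $\rho$.
\end{proof}

The last lemma is a form of the classical division estimate for holomorphic functions.

\begin{Lem}\label{division}
Let $f$ and $g$ be holomorphic near the closed unit disc, with $|g(0)|\ge1$ and $|g|\le e^K$ on the disc. Then, for $0<t\le1/4$,
\[
|f(1/4)|\le t^{-8K}\max_{|z-1/4|=t}|f(z)g(z)| .
\]
\end{Lem}

\begin{proof}
The function $\log|g|-K$ is subharmonic and nonpositive on the disc, and it is at least $-K$ at zero. Let $V(s)$ be its mean over the circle $|z-1/4|=s$, where $s\le3/4$. For $s=1/2$, the Poisson kernel of this circle at the point $0$ is at least $1/3$. So $V(1/2)\ge-3K$. Since $V$ is convex in $\log s$ and $V(3/4)\le0$,
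\[
V(t)\ge\frac{\log(3/(4t))}{\log(3/2)}\,V(1/2)\ge-8K\log(1/t).
\]
The mean of $\log|g|$ over the circle of radius $t$ is at least $V(t)$. It remains to bound $\log|f(1/4)|$ by the mean of $\log|fg|-\log|g|$ over this circle.
\end{proof}

\end{document}
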